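\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\hth}{\hat\theta}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\pto}{\xrightarrow{p}}
\DeclareMathOperator{\sech}{sech}

\title[A short proof of the SIR and SEIR limits]{A short proof of the limiting SIR and SEIR dynamics on locally tree-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

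\begin{abstract}
Cocomello and Ramanan showed that SIR and SEIR epidemics with time-varying rates on large locally tree-like graphs follow explicit systems of ODEs. We give a short proof that uses no process on an infinite graph, no Markovian projection and no change of measure. The solution of the ODEs is imposed as boundary data on a finite ball, where it reproduces itself from one level to the next. One disagreement path then shows that the boundary data hardly matter at the center. Two moments of the degree distribution suffice in place of three, and the convergence is uniform on bounded time intervals. The original statement asserts uniformity on all of $[0,\infty)$. We show that this is false in general, and we prove it when the rates are eventually periodic or have an eventually constant ratio.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Models, Results and Proof Techniques.}
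In the Susceptible-Infected-Recovered (SIR) process on a graph, an infected vertex infects each susceptible neighbor at rate $\beta_t$ and recovers at rate $\rho_t$. The SEIR process inserts an exposed state between susceptibility and infectiousness. Cocomello and Ramanan \cite{CR} considered both processes on graphs that converge locally to a unimodular Galton-Watson tree, and showed that the fraction of vertices in each state converges to a function determined by a small system of ordinary differential equations (ODEs). Their proof first passes to a particle system on the infinite tree, by the hydrodynamic limit theorem of \cite{GR}. It then derives the ODEs from a projection theorem, a symmetry property, and a conditional independence property obtained by a change of measure.

We start from the solution of the ODEs and verify that it is the limit. On a ball of radius $r$ that is a tree, we run an \emph{upward epidemic}. In it, infection moves only toward the center, and the boundary vertices are infected at independent times whose law is read off from the ODEs. The proof has two steps.
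\begin{enumerate}
\item Different branches of the upward epidemic are independent by construction. The ODEs say exactly that each level passes the boundary law on to the next. So the center has the predicted law, for every $r$ (Lemma \ref{lem:exact}).
\item If the upward and the true epidemic disagree at the center, then the disagreement arrived from the boundary through $r$ contacts in chronological order (Lemma \ref{lem:trace}). On a bounded time interval this has probability at most $C^r/r!$.
\end{enumerate}
Chebyshev's inequality finishes the proof. The only external input is the local convergence of the graphs.

One clause of the original theorem needs to be corrected. The convergence in \cite[Theorem 2.5]{CR} is stated to be uniform in $t\in[0,\infty)$, while the proof given there treats a fixed $t$. Under the hypotheses of that theorem, uniformity on the half-line can fail, even for graphs of maximal degree three (Theorem \ref{thm:counter}). We prove uniformity on bounded intervals in full generality (Theorems \ref{thm:SIR} and \ref{thm:SEIR}). By an additional argument we prove it on $[0,\infty)$ for a class of rates that contains all the numerical examples of \cite{CR} (Theorem \ref{thm:halfline}).

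\medskip
\noindent{\bf Discussion of Prior Work.}
For constant rates on the configuration model, limiting ODEs were proposed by Volz \cite{Volz} and justified in \cite{DDMT,JLW}. The variables we use are those of the edge-based models of Miller, Slim and Volz \cite{MSV}. The one-vertex calculation in Lemma \ref{lem:exact} is a time-inhomogeneous form of the message passing equation of Karrer and Newman \cite{KN}; see also \cite{WBS}. In \cite{KN} the equation is exact on trees, and the asymptotic independence of the messages on a random graph is assumed.

Alimohammadi, Borgs, van der Hofstad and Saberi \cite{ABHS} showed that an SIR epidemic on locally convergent graphs converges to the epidemic on the local limit. Milewska, van der Hofstad and Zwart \cite{MHZ} extended this to dynamic graphs. The scheme of truncating to a ball and computing a second moment is taken from these works. With rates that depend on calendar time, infecting a vertex earlier may prevent a transmission, so we do not use a first-passage representation of the infection times. Cocomello, Davydov and Ramanan \cite{CDR} obtain ODE limits for a wider class of jump processes, through local-field equations, Markovian projection and a Markov random field property.

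We also borrow the graphical construction of Harris \cite{Harris}. Our tracing argument is in the spirit of disagreement percolation \cite{BM} and of the causal chains of \cite{GR}. Placing a fixed point of a recursion at the leaves is familiar from recursive tree processes \cite{AB}. What we add is the direct comparison of the finite epidemic with an upward epidemic driven by the ODEs. This one comparison replaces the construction of the limit process, the proof of conditional independence, and the identification of the limit through a uniqueness theorem.

\medskip
\noindent{\bf Organization of the Paper.}
Section \ref{sec:transient} states the limit theorems, and Section \ref{sec:outbreak} states the results on $[0,\infty)$. The SIR theorem is proved in Sections \ref{sec:edge}--\ref{sec:proofSIR} and the SEIR theorem in Section \ref{sec:proofSEIR}. Section \ref{sec:proofhalf} treats the half-line, and Section \ref{sec:counter} contains the counterexample. Appendix \ref{sec:wellposed} shows that the ODEs are well posed.

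\subsection{Notation}
Graphs are simple. We write $B_r(v)$ for the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. In a rooted tree, the \emph{depth} of a vertex is its distance from the root, $\pi(v)$ is the parent of $v$, and $Z_r$ is the number of vertices of depth $r$. A law $\theta$ on $\N_0=\{0,1,\dots\}$ with mean $m\in(0,\infty)$ has size-biased version $\hth(k)=(k+1)\theta(k+1)/m$, whose mean we call $\nu$. For $z\ge0$ we set
\[
M_\theta(-z)=\sum_{k}\theta(k)e^{-kz},\qquad
\Phi(z)=\frac{\sum_k k\hth(k)e^{-kz}}{\sum_k\hth(k)e^{-kz}}.
\]
In the unimodular Galton-Watson tree $\mathrm{UGW}(\theta)$, the numbers of children are independent, with law $\theta$ at the root and $\hth$ elsewhere. In particular $\E Z_r=m\nu^{r-1}$ for $r\geq1$. A dot denotes a time derivative.

\section{Results on Transient Dynamics}\label{sec:transient}

\subsection{SIR Model}
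The SIR process $X^G$ on a finite graph $G$ is a Markov chain on $\{S,I,R\}^G$. The initial states are i.i.d., equal to $S$ with probability $s_0\in(0,1)$ and to $I$ with probability $i_0=1-s_0$. At time $t$, a vertex moves from $S$ to $I$ at rate $\beta_t$ times its number of neighbors in state $I$, and from $I$ to $R$ at rate $\rho_t$. Let $s^G(t)$ and $i^G(t)$ be the fractions of vertices in states $S$ and $I$.

\begin{assumption}\label{assu:rates}
The rates are continuous functions on $[0,\infty)$, bounded above and below by positive constants.
\end{assumption}

\begin{assumption}\label{assu:graphs}
The law $\theta$ has positive mean and finite second moment, so that $\nu<\infty$. The random graph $G_n$ has $n$ vertices and converges locally in probability to $\Tmc=\mathrm{UGW}(\theta)$. That is, for every $r$ and every finite rooted graph $H$,
\[
\frac1n\sum_{v\in G_n}\one_{\{B_r(v)\simeq H\}}\pto\P\big(B_r^{\Tmc}\simeq H\big),
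\]
where $B_r^\Tmc$ is the ball of radius $r$ around the root of $\Tmc$.
\end{assumption}

This convergence holds for the Erd\H{o}s-R\'enyi graph $\mathrm{ER}(n,c/n)$, with $\theta$ the Poisson law of mean $c$. It also holds for a uniformly chosen graph with prescribed degrees, provided that the empirical degree distribution converges to $\theta$ and the average degree converges to $m$. See \cite[Theorem 2.18 and Chapter 4]{vdH} and \cite{BR}. Thus Assumption \ref{assu:graphs} covers both families in \cite[Assumption 2]{CR}, as well as the wider class in \cite[Remark 2.7]{CR}.

Finite rooted graphs form a countable set up to isomorphism. Hence Assumption \ref{assu:graphs} implies that, for every bounded isomorphism-invariant function $\varphi$,
\begin{equation}\label{eq:LC}
\frac1n\sum_{v\in G_n}\varphi(B_r(v))\longrightarrow\E\varphi(B_r^\Tmc)\qquad\text{in }L^1.
\end{equation}

\subsection{Asymptotic Characterization of SIR Dynamics}

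\begin{proposition}\label{prop:SIR}
The system
\begin{equation}\label{eq:f}
\begin{cases}
\dot f_S=\beta f_Sf_I\,(1-\Phi(F_I)),\\
\dot f_I=\beta f_Sf_I\,\Phi(F_I)-f_I(\rho+\beta-\beta f_I),\\
\dot F_I=\beta f_I,
\end{cases}
\qquad (f_S,f_I,F_I)(0)=(s_0,i_0,0),
\end{equation}
has a unique solution on $[0,\infty)$ with $F_I\ge0$.
\end{proposition}

Define
\begin{equation}\label{eq:limit}
\begin{aligned}
s^{(\infty)}(t)&=s_0M_\theta(-F_I(t)),\\
i^{(\infty)}(t)&=i_0e^{-\int_0^t\rho}+s_0\int_0^tM_\theta'(-F_I(u))\,\beta_uf_I(u)\,e^{-\int_u^t\rho}\,du.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:SIR}
Under Assumptions \ref{assu:rates} and \ref{assu:graphs}, for every $T<\infty$,
\[
\sup_{t\le T}\Big(|s^{G_n}(t)-s^{(\infty)}(t)|+|i^{G_n}(t)-i^{(\infty)}(t)|\Big)\pto0.
\]
\end{theorem}

\begin{remark}
We have made two minor repairs to the statement in \cite{CR}. First, the integrand in \eqref{eq:limit} is printed there with $F_I(t)$ in place of $F_I(u)$, although the proof there has $F_I(u)$. Second, convergence of the average degree is left implicit there. It cannot be omitted: if one vertex has degree $n-1$ and all others have degree $2$, the epidemic depends on the recovery time of that vertex and has no deterministic limit.
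\end{remark}

\subsection{SEIR Model}
In the SEIR process, a newly infected vertex enters the state $E$, and it moves from $E$ to $I$ at rate $\lambda_t$. Only vertices in state $I$ transmit. The initial states are i.i.d., equal to $S,E,I$ with probabilities $s_0\in(0,1)$, $e_0$, $i_0$. Assumption \ref{assu:rates} now applies to $\lambda$ as well. Let $\bar s^G,\bar e^G,\bar\imath^G$ be the fractions of vertices in these three states.

\begin{proposition}\label{prop:SEIR}
The system
\begin{equation}\label{eq:g}
\begin{cases}
\dot g_S=\beta g_Sg_I\,(1-\Phi(G_I)),\\
\dot g_E=\beta g_Sg_I\,\Phi(G_I)-g_E(\lambda-\beta g_I),\\
\dot g_I=\lambda g_E-g_I(\rho+\beta-\beta g_I),\\
\dot G_I=\beta g_I,
\end{cases}
\qquad (g_S,g_E,g_I,G_I)(0)=(s_0,e_0,i_0,0),
\end{equation}
has a unique solution on $[0,\infty)$ with $G_I\geq0$.
\end{proposition}

Put $\bar s(t)=s_0M_\theta(-G_I(t))$, and let $\bar e$ and $\bar\imath$ solve the linear equations
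\begin{equation}\label{eq:limitSEIR}
\dot{\bar e}=-\dot{\bar s}-\lambda\bar e,\qquad \dot{\bar\imath}=\lambda\bar e-\rho\bar\imath,\qquad(\bar e,\bar\imath)(0)=(e_0,i_0).
\end{equation}
Integrating them gives the limit functions of \cite[Theorem 2.10]{CR}.

\begin{theorem}\label{thm:SEIR}
Under Assumptions \ref{assu:rates} and \ref{assu:graphs}, for every $T<\infty$,
\[
\sup_{t\le T}\Big(|\bar s^{G_n}(t)-\bar s(t)|+|\bar e^{G_n}(t)-\bar e(t)|+|\bar\imath^{G_n}(t)-\bar\imath(t)|\Big)\pto0.
\]
\end{theorem}

\section{Results on Outbreak Size}\label{sec:outbreak}

The outbreak size is one minus the final fraction of susceptible vertices. Its convergence does not follow from convergence on bounded intervals, because a late outbreak has to be excluded.

\begin{theorem}\label{thm:halfline}
Let Assumptions \ref{assu:rates} and \ref{assu:graphs} hold. Suppose that on some half-line $[t_0,\infty)$ either
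\begin{enumerate}
\item[(i)] the ratio $\rho/\beta$ is constant, or
\item[(ii)] the rates are periodic with a common period.
\end{enumerate}
Then Theorems \ref{thm:SIR} and \ref{thm:SEIR} hold with the supremum taken over $[0,\infty)$. In particular, the outbreak size converges in probability to the value given by the ODEs.
\end{theorem}

Some condition beyond Assumption \ref{assu:rates} is necessary.

\begin{theorem}\label{thm:counter}
There exist $s_0\in(0,1)$, a continuous $\rho$ with values in $[\frac18,\frac34]$, a law $\theta$ on $\{1,3\}$, and degree sequences bounded by $3$ whose empirical distributions converge to $\theta$, with the following property. Let $G_n$ be uniform among the graphs with these degrees, and let $\beta\equiv1$. Then for some $\delta>0$ and some deterministic times $T_n$,
\[
\P\Big(s^{G_n}(T_n)\le\inf_{t\geq0} s^{(\infty)}(t)-\delta\Big)\longrightarrow1.
\]
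\end{theorem}

This example satisfies all the hypotheses of \cite[Theorem 2.5]{CR}. It refutes uniformity on $[0,\infty)$, whether the supremum over $t$ is placed inside or outside the probability. It also refutes the interchange of limits in \cite[Theorem 3.1]{CR} for general rates. The example relies on a slowly converging degree distribution. We do not decide whether uniformity on $[0,\infty)$ holds for $\mathrm{ER}(n,c/n)$ under Assumption \ref{assu:rates} alone.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Edge Variables}\label{sec:edge}
For $x\in[0,1]$ let
\[
\psi(x)=\sum_k\theta(k)x^k,\qquad h(x)=s_0\sum_k\hth(k)x^k.
\]
The derivative $h'$ is nonnegative, nondecreasing and bounded by $\nu$, and $\Phi(-\log x)=xh'(x)/h(x)$.

Given a solution of \eqref{eq:f}, set $x=e^{-F_I}$ and $p=xf_I$. Both $xf_S$ and $h(x)$ solve the linear equation $\dot y=-\beta f_I\Phi(F_I)y$ with $y(0)=s_0$, so they are equal. The last two equations of \eqref{eq:f} then become
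\begin{equation}\label{eq:xp}
\dot x=-\beta p,\qquad \dot p=\beta h'(x)p-(\beta+\rho)p,\qquad (x,p)(0)=(1,i_0).
\end{equation}
We have $0<p\le x\le1$ (Appendix \ref{sec:wellposed}), so $x$ is decreasing. Also $s^{(\infty)}=s_0\psi(x)$.

\subsection{The Upward Epidemic}\label{sec:upward}
We build $X^G$ from independent Poisson processes on $(0,\infty)$, called clocks. Each vertex $v$ has a recovery clock $N_v$ of intensity $\rho_t\,dt$. Each ordered pair $(w,v)$ of neighbors has a contact clock $N_{wv}$ of intensity $\beta_t\,dt$. The infection time $\tau_v$ is $0$ if $v$ is initially infected. Otherwise it is the first $t$ such that $t\in N_{wv}$ for a neighbor $w$ in state $I$ at time $t-$, and it is $\infty$ if there is no such $t$. The vertex $v$ is in state $I$ from $\tau_v$ until the next point of $N_v$. We call this process the \emph{true epidemic}.

Give each vertex one more independent time $\xi_v\in(0,\infty]$, with
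\[
\P(\xi_v>t)=h(x(t))/s_0.
\]
Fix $r\geq1$ and a vertex $o$ for which $H=B_r(o)$ is a tree. The \emph{upward epidemic} on $H$ has the same initial states and clocks as the true one, with two changes:
\begin{itemize}
\item only contacts from a child to its parent are used;
\item an initially susceptible vertex $v$ of depth $r$ is infected at time $\xi_v$.
\end{itemize}
Let $\ttau_v$ be its infection times. For $v\ne o$, the \emph{signal} $\sigma_v\in(0,\infty]$ is the first point of $N_{v\pi(v)}$ at which $v$ is in state $I$ in the upward epidemic. An initially susceptible vertex of depth less than $r$ is thus infected at the earliest signal of its children.

\begin{lemma}\label{lem:exact}
Run the upward epidemic on $H=B_r^\Tmc$. For $1\le j\le r$, given $B_j^\Tmc$, the pairs $(\ttau_v,\sigma_v)$ of the vertices of depth $j$ are i.i.d., with
\[
\P(\ttau_v>t)=h(x(t)),\qquad\P(\sigma_v>t)=x(t).
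\]
At time $t$, the root is in state $S$ with probability $s^{(\infty)}(t)$ and in state $I$ with probability $i^{(\infty)}(t)$.
\end{lemma}

\begin{proof}
The pairs are i.i.d. because they are built in the same way from disjoint subtrees and clocks. We compute their laws by induction from $j=r$ to $j=1$.

For $j=r$, the formula for $\ttau_v$ holds by the choice of $\xi_v$. Suppose it holds at depth $j$. Then $\ttau_v$ has an atom $i_0$ at $0$ and density $\beta h'(x)p$ on $(0,\infty)$, and it is independent of $N_v$ and $N_{v\pi(v)}$. Given $\ttau_v=u$, the signal has density $\beta_te^{-\int_u^t(\beta+\rho)}$ at $t>u$. So $\sigma_v$ has density
\[
\beta_t\Big(i_0e^{-\int_0^t(\beta+\rho)}+\int_0^t\beta_uh'(x(u))p(u)\,e^{-\int_u^t(\beta+\rho)}\,du\Big)=\beta_tp(t)=-\dot x(t),
\]
by variation of constants in \eqref{eq:xp}. Hence $\P(\sigma_v>t)=x(t)$. A vertex of depth $j-1\geq1$ is susceptible at time $t$ if and only if it starts susceptible and none of its children has signaled. This has probability $s_0\sum_k\hth(k)x(t)^k=h(x(t))$, which completes the induction.

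At the root, $\theta$ replaces $\hth$, so $\P(\ttau_o>t)=s_0\psi(x(t))=s^{(\infty)}(t)$. The root is in state $I$ at time $t$ with probability $\E\big[e^{-\int_{\ttau_o}^t\rho};\,\ttau_o\le t\big]$, which equals $i^{(\infty)}(t)$ by \eqref{eq:limit}.
\end{proof}

Fix $T<\infty$. A vertex $v\in H$ is \emph{reached} if there is a path $v=v_0,v_1,\dots,v_j$, each vertex a child of the one before and $v_j$ of depth $r$, together with times
\[
T\ge t_0>t_1>\dots>t_{j-1},\qquad t_l\in N_{v_{l+1}v_l}.
\]
Put $A_T=\int_0^T\beta$. Along a given path with $j$ edges, the expected number of such sequences of times is $A_T^j/j!$. A union bound over the vertices of depth $r$ gives, for a fixed tree $H$ and $0\le k<r$,
\begin{equation}\label{eq:reach}
\P(\text{some vertex of depth at most $k$ is reached})\le Z_r\,\frac{A_T^{r-k}}{(r-k)!}.
\end{equation}
Theorem \ref{thm:SIR} needs only the case $k=0$ of \eqref{eq:reach} and the case $v=o$ of the next lemma.

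\begin{lemma}\label{lem:trace}
Let $v\in H$, and suppose that $v=o$ or $\tau_{\pi(v)}>T$. If $v$ is not reached, then it has the same trajectory on $[0,T]$ in the true and the upward epidemic.
\end{lemma}

\begin{proof}
For $w\in H$ put $t_w=\min(\tau_w,\ttau_w)$. Call $w$ \emph{faulty} if $\tau_w\ne\ttau_w$, $t_w\le T$, and either $w=o$ or $\tau_{\pi(w)}>t_w$. The two epidemics share initial states and recovery clocks, so a trajectory is determined by its infection time. Hence $v$ is faulty if its two trajectories differ on $[0,T]$. It suffices to show that every faulty $w$ of depth less than $r$ has a faulty child $w'$ with $t_{w'}<t_w$ and $t_w\in N_{w'w}$, since iterating this shows that $v$ is reached.

Such a $w$ starts susceptible. In one of the epidemics it is infected at time $t_w$ by a neighbor $w'$, and in the other it is still susceptible at time $t_w$. The neighbor $w'$ is a child of $w$. In the upward epidemic this is the rule. In the true epidemic it holds because all neighbors of $w$ lie in $H$ and the parent of $w$, if any, is still susceptible.

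Thus $t_w\in N_{w'w}$, and $w'$ is in state $I$ at time $t_w-$ in the first epidemic. It is not in state $I$ at time $t_w-$ in the second, or it would infect $w$ there too. Therefore $\tau_{w'}\neq\ttau_{w'}$ and $t_{w'}<t_w\le\tau_w$, so $w'$ is faulty.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SIR}}\label{sec:proofSIR}
Fix $t\le T$, $r\geq1$ and a state $a\in\{S,I\}$. Let $a_n$ be the fraction of vertices of $G_n$ in state $a$ at time $t$, and let $a_\infty$ be the corresponding value in \eqref{eq:limit}. For $v\in G_n$, let $Y_v$ be the indicator that $B_r(v)$ is a tree and that $v$ is in state $a$ at time $t$ in the upward epidemic on $B_r(v)$. Put $Y=\frac1n\sum_vY_v$.

The conditional mean $\E[Y_v\mid G_n]$ is a function of $B_r(v)$. By \eqref{eq:LC} and Lemma \ref{lem:exact}, $\E[Y\mid G_n]\to a_\infty$ in $L^1$.

Given $G_n$, the variables $Y_v$ and $Y_w$ are independent unless $w\in B_{2r}(v)$. So for $n\ge L$,
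\[
\operatorname{Var}(Y\mid G_n)\le\frac1n\sum_v\frac{|B_{2r}(v)|}{n}\le\frac1n\sum_v\min\Big(1,\frac{|B_{2r}(v)|}{L}\Big).
\]
Apply \eqref{eq:LC} and then let $L\to\infty$. Since $B_{2r}^\Tmc$ is finite, the conditional variance tends to $0$ in $L^1$. Hence $Y\to a_\infty$ in $L^1$.

By Lemma \ref{lem:trace} and \eqref{eq:reach}, the conditional probability given $G_n$ that $Y_v\ne\one_{\{X^{G_n}_v(t)=a\}}$ is at most $\min(1,Z_rA_T^r/r!)$ when $B_r(v)$ is a tree. Otherwise we bound it by $1$. A last use of \eqref{eq:LC} gives
\[
\limsup_{n\to\infty}\E|a_n-a_\infty|\le\limsup_{n\to\infty}\E|a_n-Y|\le m\nu^{r-1}\frac{A_T^r}{r!}.
\]
Letting $r\to\infty$ proves convergence at time $t$. The functions $s^{G_n}$ and $s^{G_n}+i^{G_n}$ are nonincreasing and their limits are continuous. So convergence on a sufficiently fine finite grid gives uniform convergence on $[0,T]$. \qed

\begin{remark}
The law of the initial states may also depend on $n$, provided that it converges. Couple the initial states with i.i.d. states having the limiting law, and use the latter in the upward epidemic. Lemma \ref{lem:trace} needs the two to agree only on $B_r(v)$, and for a uniformly chosen $v$ this has probability tending to one.
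\end{remark}

\subsection{Proof of Theorem \ref{thm:SEIR}}\label{sec:proofSEIR}
Set $x=e^{-G_I}$, $q=xg_E$ and $p=xg_I$. As in Section \ref{sec:edge}, $xg_S=h(x)$, and \eqref{eq:g} becomes
\begin{equation}\label{eq:xqp}
\dot x=-\beta p,\qquad\dot q=\beta h'(x)p-\lambda q,\qquad\dot p=\lambda q-(\beta+\rho)p,
\end{equation}
with $(x,q,p)(0)=(1,e_0,i_0)$. Give each vertex a further clock of intensity $\lambda_t\,dt$ for the move from $E$ to $I$. Let $\tau_v$ be the time at which $v$ leaves $S$, with $\tau_v=0$ if $v$ does not start in $S$. A trajectory is determined by this time, the initial state and the clocks of $v$. So Lemma \ref{lem:trace} holds with the same proof.

In Lemma \ref{lem:exact}, only the passage from $\ttau_v$ to $\sigma_v$ changes. Suppose that $\P(\ttau_v>t)=h(x(t))$. Let $\tilde q(t)$ be the probability that $v$ is in state $E$ at time $t$. Let $\tilde p(t)$ be the probability that $v$ is in state $I$ at time $t$ and $\sigma_v>t$. Since $\ttau_v$ is independent of the clocks that then drive $v$, the forward equations are
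\[
\dot{\tilde q}=\beta h'(x)p-\lambda\tilde q,\qquad\dot{\tilde p}=\lambda\tilde q-(\beta+\rho)\tilde p,\qquad(\tilde q,\tilde p)(0)=(e_0,i_0).
\]
Comparison with \eqref{eq:xqp} gives $\tilde q=q$ and then $\tilde p=p$. So $\sigma_v$ has density $\beta p=-\dot x$, as before. At the root, $\P(\ttau_o>t)=\bar s(t)$, and the forward equations for the states $E$ and $I$ are \eqref{eq:limitSEIR}.

Section \ref{sec:proofSIR} now applies, with the nonincreasing functions $\bar s^{G_n}$, $\bar s^{G_n}+\bar e^{G_n}$ and $\bar s^{G_n}+\bar e^{G_n}+\bar\imath^{G_n}$. \qed

\subsection{Proofs Related to the Outbreak Size}\label{sec:proofhalf}
We treat both models at once, and call a vertex \emph{active} if it is in state $E$ or $I$. We may assume that $t_0>0$, so that $p(t_0)>0$.

Consider the epidemic on a path with $k$ edges, started at time $t$ with one endpoint in state $I$ and all other vertices in state $S$. Let $Q_k(t)$ be the probability that the other endpoint is eventually infected. Put
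\[
Q_k^*=\sup_{t\ge t_0}Q_k(t),\qquad\gamma=\lim_{t\to\infty}h'(x(t)).
\]

\begin{lemma}\label{lem:subcritical}
Under (i) or (ii) of Theorem \ref{thm:halfline}, $\gamma^{k-1}Q_k^*\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa_I(u,t)=\beta_te^{-\int_u^t(\beta+\rho)}$ be the signal density of a vertex that is in state $I$ at time $u$. Let $\kappa(u,t)$ be the signal density of a vertex that leaves $S$ at time $u$. For the SIR model $\kappa=\kappa_I$, and for the SEIR model $\kappa(u,t)=\int_u^t\lambda_se^{-\int_u^s\lambda}\kappa_I(s,t)\,ds$.

Put $b=\beta p=-\dot x$. Variation of constants in \eqref{eq:xp} or \eqref{eq:xqp}, together with $h'(x)\ge\gamma$, gives
\[
b(t)\ge p(t_0)\kappa_I(t_0,t)+\gamma\int_{t_0}^tb(u)\kappa(u,t)\,du,\qquad t\geq t_0.
\]
Substitute this inequality into itself repeatedly and integrate over $t$. This yields
\[
1\ge\int_{t_0}^\infty b\ge p(t_0)\sum_{k\ge1}\gamma^{k-1}Q_k(t_0),
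\]
so $\gamma^{k-1}Q_k(t_0)\to0$.

It remains to bound $Q_k^*$ by a constant times $Q_k(t_0)$. In case (i), $Q_k(t)=(1+\rho/\beta)^{-k}$ for all $t\ge t_0$. In case (ii), $Q_k$ has the same period $\omega$ as the rates. For $t\in[t_0,t_0+\omega]$, the first vertex may wait until time $t$ without recovering or transmitting, so $Q_k(t_0)\ge e^{-\int_{t_0}^{t_0+\omega}(\beta+\rho)}Q_k(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:halfline}]
Fix $T\ge t_0$ and $1\le k<r$. Let $D_n(T)$ be the fraction of vertices $v$ with $T<\tau_v<\infty$, and let $o$ be a uniformly chosen vertex. A self-avoiding path from $o$ is \emph{clear} if all its vertices are susceptible at time $T$. It is \emph{loaded} if at time $T$ its last vertex is active and all the others are susceptible. Let $U$ be the number of clear paths of length $k$, and $W$ the number of loaded paths of length between $1$ and $k$.

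Suppose that $T<\tau_o<\infty$, and follow the chain of infectors back from $o$. We find either a loaded path of length at most $k$, or a clear path of length $k$ along which the infection later travels to $o$. For a given clear path, the latter event has probability at most $Q_k^*$, conditionally on the history up to time $T$. This follows from the strong Markov property at the time when the far endpoint enters $I$. Therefore
\[
\E D_n(T)\le\E\min(1,\,W+Q_k^*U).
\]

Suppose that $B_r(o)$ is a tree and that no vertex of depth at most $k$ is reached. By Lemma \ref{lem:trace}, each path counted by $U$ or $W$ is then also clear or loaded, respectively, in the upward epidemic. So \eqref{eq:LC} and \eqref{eq:reach} give
\begin{equation}\label{eq:late}
\limsup_{n\to\infty}\E D_n(T)\le m\nu^{r-1}\frac{A_T^{r-k}}{(r-k)!}+\E\tilde W+Q_k^*\,\E\tilde U,
\end{equation}
where $\tilde W$ and $\tilde U$ are the corresponding counts for the upward epidemic on $B_r^\Tmc$.

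By Lemma \ref{lem:exact}, the probability $\alpha(T)$ that a non-root vertex is active at time $T$ depends neither on its depth nor on $r$. It tends to $0$ as $T\to\infty$, because every vertex is almost surely eventually inactive. We have $\E\tilde W\le\alpha(T)\sum_{j=1}^km\nu^{j-1}$.

Next consider an interior vertex of a path from the root, and suppose that it has $d$ children. The path can continue in $d$ ways. If the chosen child is susceptible at time $T$, it has not signaled. The vertex is then susceptible at time $T$ exactly when it starts susceptible and its other $d-1$ children have not signaled. So each interior vertex contributes a factor $s_0\sum_d\hth(d)\,d\,x(T)^{d-1}=h'(x(T))$ to $\E\tilde U$. The root contributes at most $m$ and the last vertex at most $1$. Hence $\E\tilde U\le m\,h'(x(T))^{k-1}$.

In \eqref{eq:late}, let $r\to\infty$, then $T\to\infty$, and then $k\to\infty$. By Lemma \ref{lem:subcritical},
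\[
\lim_{T\to\infty}\limsup_{n\to\infty}\E D_n(T)=0.
\]
After time $T$, the susceptible fraction changes by at most $D_n(T)$, and the active fraction exceeds its value at time $T$ by at most $D_n(T)$. The limiting susceptible fraction converges as $t\to\infty$. The limiting active fraction tends to $0$, for the same reason as $\alpha$. Together with uniform convergence on $[0,T]$, this proves the theorem.
\end{proof}

\begin{remark}
Conditions (i) and (ii) enter only through Lemma \ref{lem:subcritical}. Since $Q_k^*\le(1+\inf_{t\geq t_0}\rho_t/\beta_t)^{-k}$, the theorem also holds whenever $\gamma<1+\liminf_{t\to\infty}\rho_t/\beta_t$.
\end{remark}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

We choose the recovery rate so that the limiting epidemic has small flare-ups at widely separated times. A slight change of the degree distribution turns one of them into a large outbreak. Below, $C$ denotes an absolute constant.

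\medskip
\noindent\emph{Step 1: the rates.}
Let $t_k=2^{2^k}$ for $k\ge1$. For a small constant $\eta>0$, define
\[
z(t)=\eta\Big(\sech\frac t4+\sum_{k\ge1}t_k^{-2}\sech\frac{t-t_k}4\Big),\qquad y(t)=\frac32-\int_0^tz,\qquad\rho=y-1-\frac{\dot z}z.
\]
We take $\eta$ so small that $\int_0^\infty z\le\frac1{32}$ and $i_0:=\frac23z(0)\le\frac1{10}$. One more smallness condition appears in Step 2. Since $|\dot z|\le z/4$, the continuous function $\rho$ takes values in $[\frac18,\frac34]$.

For $c\in[\frac32,\frac74]$, let $\theta_c$ be the law on $\{1,3\}$ with $\hth_c(2)=c/(2s_0)<1$, so that $h'(x)=cx$. Let $(x_c,p_c)$ be the corresponding solution of \eqref{eq:xp} with $\beta\equiv1$, and put $y_c=cx_c$ and $z_c=cp_c$. Then $z_c\le2$, and
\[
\dot y_c=-z_c,\qquad\dot z_c=(y_c-1-\rho)z_c,\qquad(y_c,z_c)(0)=(c,ci_0).
\]
For $c=\frac32$ the solution is $(y,z)$. We take $\theta=\theta_{3/2}$.

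\medskip
\noindent\emph{Step 2: instability.}
Let $\varepsilon=t_k^{-1/2}=1/t_{k-1}$ and $c=c_k=\frac32+\varepsilon$. We claim that for all large $k$, the function $\Delta=y_c-y$ takes a value below $-\frac1{16}$. Suppose that it does not. The function $\ell=\log(z_c/z)$ satisfies
\[
\dot\ell=\Delta\ge-\tfrac1{16},\qquad\dot\Delta=-z(e^\ell-1),\qquad\Delta(0)=\varepsilon,\qquad0<\ell(0)\le\varepsilon.
\]
Put $u_1=\frac23t_k$ and $u_2=t_k-16\log t_k$. We need two estimates. The first is
\begin{equation}\label{eq:early}
\int_0^{u_1}z(t)\big(e^{\varepsilon(1+t)}-1\big)dt\le\varepsilon\int_0^{u_1}z(t)(1+t)e^{\varepsilon(1+t)}dt\le(C\eta+o(1))\,\varepsilon.
\end{equation}
To see this, consider the terms of $z$ in the last integral. The term centered at $0$ contributes at most $C\eta$. The term centered at $t_j$ with $j<k$ contributes at most $C\eta\,t_j^{-2}(1+t_j)$, because $\varepsilon t_j\le1$. The remaining terms sum to at most $Ce^{-t_k/12}$ on $[0,u_1]$, so they contribute $o(1)$.

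For the second estimate, let $t\in[u_1,t_k]$. The $k$-th term of $z(t)$ is at least $\eta t_k^{-2}e^{-t_k/12}$, while the others sum to at most $C\eta e^{-t_k/6+\sqrt{t_k}/4}$. So for large $k$ we have $z(t)\le4z(t_k)e^{-(t_k-t)/4}$. Also $\ell(t)\le\ell(t_k)+(t_k-t)/16$ and $z_c(t_k)\le2$. Hence $z_c(t)\le8e^{-(t_k-t)/8}$, and
\begin{equation}\label{eq:ramp}
\int_{u_1}^{u_2}z_c\le64\,t_k^{-2}=o(\varepsilon).
\end{equation}

Now suppose that $\Delta\ge0$ on $[0,t]$, where $t\le u_2$. On this interval $\ell>0$, so $\Delta\le\varepsilon$ and $\ell(u)\le\varepsilon(1+u)$. By \eqref{eq:early} and \eqref{eq:ramp},
\[
\varepsilon-\Delta(t)=\int_0^tz(e^\ell-1)\le\varepsilon/2,
\]
provided that $C\eta\le\frac14$ and $k$ is large. By continuity, $\Delta\ge\varepsilon/2$ on all of $[0,u_2]$. It follows that
\[
\ell(t_k)\ge\frac{\varepsilon u_2}2-\frac{t_k-u_2}{16}\ge\frac{\sqrt{t_k}}4-\log t_k.
\]
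Thus $z_c(t_k)\ge\eta\,t_k^{-3}e^{\sqrt{t_k}/4}$, which contradicts $z_c\le2$ for large $k$. This proves the claim.

\medskip
\noindent\emph{Step 3: the graphs.}
For each large $k$, choose a time $T^{(k)}$ at which $\Delta<-\frac1{16}$. Write $x=\frac23y$. Since $y$ decreases by at most $\frac1{32}$ in total,
\[
x_{c_k}(T^{(k)})\le\tfrac23\,y_{c_k}(T^{(k)})\le\inf_tx(t)-\tfrac1{48}.
\]
The generating function of $\theta_{c_k}$ converges to $\psi$ uniformly on $[0,1]$, and $\psi'\ge\theta(1)>0$. Put $\delta=s_0\theta(1)/100$. For large $k$, the limiting susceptible fraction for $\theta_{c_k}$ at time $T^{(k)}$ is then at most $\inf_ts^{(\infty)}(t)-2\delta$.

For each such $k$, let $G_{n,k}$ be uniform with prescribed degrees at most $3$, whose empirical distribution tends to $\theta_{c_k}$ as $n\to\infty$. By Theorem \ref{thm:SIR}, we can choose a strictly increasing sequence $n_k$ such that, for all $n\ge n_k$, the degree frequencies of $G_{n,k}$ are within $1/k$ of $\theta_{c_k}$ and
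\[
\P\Big(s^{G_{n,k}}(T^{(k)})\le\inf_ts^{(\infty)}(t)-\delta\Big)\ge1-\frac1k.
\]
Set $G_n=G_{n,k}$ and $T_n=T^{(k)}$ for $n_k\le n<n_{k+1}$. The degree distribution of $G_n$ converges to $\theta$, and the theorem follows. \qed

\appendix

\section{Proof of Propositions \ref{prop:SIR} and \ref{prop:SEIR}}\label{sec:wellposed}

Extend $h$ linearly beyond $[0,1]$ to a nondecreasing $C^1$ function on $\R$ with bounded derivative. In the variables $x$ and $u=p+h(x)$, the system \eqref{eq:xp} reads
\[
\dot x=-\beta\,(u-h(x)),\qquad\dot u=-(\beta+\rho)(u-h(x)),\qquad x(0)=u(0)=1.
\]
The right side is globally Lipschitz, so there is a unique solution on $[0,\infty)$. The equation for $p$ in \eqref{eq:xp} is linear and homogeneous, so $p>0$ and $x$ decreases. The derivative of $x-u$ is $\rho p>0$, so $x\ge p+h(x)$. As $h(0)\ge0$, this prevents $x$ from reaching $0$. Hence $0<p\le x\le1$.

Reversing the computation in Section \ref{sec:edge} shows that $(f_S,f_I,F_I)=(h(x)/x,\,p/x,\,-\log x)$ solves \eqref{eq:f}. The same computation maps any solution of \eqref{eq:f} with $F_I\geq0$ to the solution of \eqref{eq:xp}, which gives uniqueness.

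The system \eqref{eq:xqp} is likewise globally Lipschitz in the variables $x$, $p$ and $q+h(x)$, because the last of these has derivative $-\lambda q$. The pair $(q,p)$ solves a linear system with nonnegative off-diagonal coefficients, and $e_0+i_0>0$. So $q\geq0$, and $p(t)>0$ for $t>0$. The derivative of $x-p-q-h(x)$ is $\rho p$, so again $0<x\le1$. The change of variables in Section \ref{sec:proofSEIR} now gives existence and uniqueness for \eqref{eq:g}. \qed

\end{document}
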